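\documentclass[letterpaper, 10pt]{article}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\hG}{\widehat{G}}

\title{Vertex Percolation on Expander Graphs by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is a $c$-expander if each set $U$ containing at most half of
its vertices has at least $c|U|$ neighbors outside $U$. Ben-Shimon
and Krivelevich proved that when the vertices of an $n$-vertex
$c$-expander of bounded degree are deleted independently with
probability $n^{-\alpha}$, what remains is, with high probability, an
expander on $n-o(n)$ vertices together with components of explicitly
bounded size. We give a short proof of this theorem from first
principles. Randomness is used only to see that few vertices are
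deleted, and that no ball of a fixed radius contains more than
$1/\alpha$ of them. One double count then shows that the large
components together form an expander. The argument allows degrees as
large as $n^{o(1)}$, and it gives every expansion constant below
$c/(\lfloor 1/\alpha\rfloor+1)$, a threshold that cannot be raised in
general.
\end{abstract}

\section{Introduction}
This paper concerns the graph that remains when each vertex of an
$n$-vertex expander fails with probability $n^{-\alpha}$. Its typical
structure was determined by Greenhill, Holt and Wormald \cite{GHW}
for random regular graphs, and by Ben-Shimon and Krivelevich
\cite{BSK} for all expanders of bounded degree. Our aim is a simpler
proof of the latter result. The proof also gives a stronger statement
at no extra cost.

\subsection{Notation}
Let $G=(V,E)$ be a graph on $n$ vertices. For $U\subseteq V$ we write
$N_G(U)$ for the set of vertices outside $U$ that are adjacent to a
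vertex of $U$. Given a positive function $f$ on
$\{1,\ldots,\lfloor n/2\rfloor\}$, we call $G$ an
$f$-\emph{expander} if $|N_G(U)|\geq |U|f(|U|)$ whenever $1\leq
|U|\leq n/2$. A $\beta$-\emph{expander} is the case of the constant
function $f\equiv\beta$.

Throughout, $\alpha>0$ is fixed, and $R$ is the random set of
\emph{deleted} vertices, which contains each vertex independently
with probability $p=n^{-\alpha}$. We put $\hG=G[V\setminus R]$ and
\begin{equation}\label{e:tK}
t=\left\lfloor\frac{1}{\alpha}\right\rfloor,\qquad
K=\min\left\{u\geq 1\;:\;kf(k)>\frac{1}{\alpha}\hbox{ for all }
k\geq u\right\},
\end{equation}
where $k$ ranges over the domain of $f$. If $f\geq c>0$, then
$K-1\leq 1/(c\alpha)$. An event holds \emph{with high probability}
(w.h.p.) if its probability tends to $1$ as $n\to\infty$, and $n$ is
always taken to be sufficiently large.

\subsection{Motivation}
The main theorem of \cite{BSK} reads as follows.

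\begin{thm}[Ben-Shimon and Krivelevich \cite{BSK}]\label{t:BSK}
Given constants $\alpha,c,\Delta>0$, one can choose $\beta>0$ so that
the following holds. Let $G$ be an $n$-vertex $f$-expander with
$f\geq c$ and maximum degree at most $\Delta$. Then w.h.p.\ one
component of $\hG$ is a $\beta$-expander on $n-o(n)$ vertices, and
every other component has at most $K-1$ vertices.
\end{thm}

The proof in \cite{BSK}, which is the only earlier one known to us,
has four stages. The first produces a giant component. The second
bounds the other components by a union bound over connected sets of
all sizes up to $O(n^{1-\alpha})$, using an estimate for the number
of connected sets in a graph. The third combines that estimate with a
binomial tail bound, in another union bound over all sizes, to show
that connected sets expand. The fourth passes from connected sets to
arbitrary sets and loses a factor of $\Delta$.

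We show that it is enough to look at $R$ inside balls of one constant
radius. No enumeration of connected sets and no summation over sizes
is then required. Arbitrary sets are treated directly, and the
uniqueness of the large component follows from its expansion.

\subsection{Main result}
We prove Theorem \ref{t:BSK} in the following stronger form.

\begin{thm}\label{t:main}
Fix $\alpha,c>0$ and $0<\beta<c/(t+1)$. Let $G$ be an $n$-vertex
$f$-expander with $f\geq c$ and maximum degree $\Delta=n^{o(1)}$.
Then w.h.p.\ one component of $\hG$ is a $\beta$-expander on $n-o(n)$
vertices, and every other component has at most $K-1$ vertices.
\end{thm}

For comparison, the constant obtained in \cite{BSK} for $\alpha\leq
1$ is $\frac{1}{\Delta}\min\{\frac{1}{K},\frac{\alpha c}{4}\}$. In
this range $c/(t+1)\geq\alpha c/2$, whatever the degree.

\subsection{Related work}
The statement, the definition of $K$, and the idea of bounding a
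component through the fact that its whole neighborhood was deleted
are taken from \cite{BSK}.

The idea of exploiting the local sparsity of a removed set has
several precedents. The closest is at the end of \cite{GHW}. There a
first moment argument shows that vertices deleted with probability
$n^{-3/4}$ are w.h.p.\ at mutual distance at least $3$, and this is
used to put some of them back without destroying expansion. Claim
\ref{c:sparse} below is an observation of the same kind. In the
theory of sublinear expanders, balls are known to keep growing after
the removal of a set that is ``thin'' around their center; see
\cite[Section 2.3]{GKKL}, which follows \cite{HKL}. Fault sets with
boundedly many vertices in each neighborhood have also been studied
in connection with broadcasting \cite{Koo,PP}.

With many more faults one aims at different conclusions. Bagchi et
al.\ \cite{BBCES} allow an adversary to delete a small linear number
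of vertices, and recover an expander by pruning further vertices. For
expansion inside the giant component under supercritical edge
percolation, see \cite{DK,DKKM}.

\subsection{Organization of paper}
Section \ref{s:proof} contains the whole proof of Theorem
\ref{t:main}. Section \ref{s:tight}, which is not needed for that
proof, gives an example in which the threshold $c/(t+1)$ is attained.
Section \ref{s:remarks} has some remarks and a question.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
Fix a positive integer $L$, independent of $n$, such that
\begin{equation}\label{e:L}
c-\frac{t}{L}\geq (t+1)\beta.
\end{equation}
The \emph{ball} $B(v)$ is the set of vertices at distance at most $L$
from $v$ in $G$. Every ball has at most $b=(\Delta+1)^L=n^{o(1)}$
vertices.

\begin{clm}\label{c:sparse}
W.h.p.\ $|R|\leq n^{1-\alpha/2}$ and $|B(v)\cap R|\leq t$ for every
$v\in V$.
\end{clm}
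\begin{proof}
The first bound follows from Markov's inequality, as $|R|$ has mean
$n^{1-\alpha}$. The second fails with probability at most
$nb^{t+1}p^{t+1}=n^{1-\alpha(t+1)+o(1)}$, which tends to $0$ since
$t+1>1/\alpha$.
\end{proof}

The rest of the proof is deterministic. Fix a set $R$ with these two
properties. Call a component of $\hG$ \emph{small} if it has fewer
than $L$ vertices, and let $H$ be the union of all the other
components.

\begin{lem}\label{l:small}
Every small component has at most $K-1$ vertices, and $H$ has
$n-o(n)$ vertices.
\end{lem}
\begin{proof}
Let $C$ be the vertex set of a small component and let $v\in C$. Then
$|C|<L\leq n/2$ and $N_G(C)\subseteq B(v)\cap R$, so
\[
0<|C|f(|C|)\leq |B(v)\cap R|\leq t\leq 1/\alpha.
\]
The upper bound gives $|C|<K$ by \eqref{e:tK}. The lower bound shows
that $v\in B(x)$ for some $x\in R$. Hence the balls centered in $R$
cover all vertices outside $H$, and there are at most $b|R|=o(n)$
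such vertices.
\end{proof}

\begin{lem}\label{l:expand}
$H$ is a $\beta$-expander.
\end{lem}
\begin{proof}
Let $U\subseteq V(H)$ with $|U|\leq |V(H)|/2$, and put $W=N_H(U)$ and
$X=N_G(U)\cap R$. Since $H$ is a union of components of $\hG$, we
have $N_G(U)=W\cup X$. We observe that
\begin{center}
\emph{for each $x\in X$, the ball $B(x)$ contains $L$ vertices of $U$
or a vertex of $W$.}
\end{center}
Indeed, take a neighbor $u\in U$ of $x$. The component of $u$ is not
small, so $u$ lies in a connected subgraph of $H$ with exactly $L$
vertices. These vertices all belong to $B(x)$. If they are not all in
$U$, then by connectivity one of them is in $W$.

A vertex $v$ lies in $B(x)$ exactly when $x\in B(v)$, and hence for
at most $t$ vertices $x\in X$. So the first alternative holds for at
most $t|U|/L$ vertices $x\in X$, and the second for at most $t|W|$.
Therefore
\[
c|U|\leq |N_G(U)|=|W|+|X|\leq (t+1)|W|+\frac{t}{L}|U|,
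\]
and \eqref{e:L} gives $|W|\geq\beta|U|$.
\end{proof}

An expander is connected, since otherwise its smallest component
would have at most half of the vertices and no neighbors. Thus $H$ is
a single component of $\hG$, all other components are small, and the
two lemmas give Theorem \ref{t:main}. \qed

\section{Tightness of the expansion constant}\label{s:tight}
The factor $t+1$ has a simple source: a set with $t+1$ neighbors may
lose all of them but one. We plant many such sets in an expander.

\begin{prop}\label{p:tight}
Fix $\alpha>0$ and a sufficiently large integer $m$, and let
$c=(t+1)/m$. There are arbitrarily large $c$-expanders $G$ of maximum
degree at most $13m$ such that, with probability bounded away from
$0$, the largest component of $\hG$ is not a $\beta$-expander for any
$\beta>c/(t+1)$.
\end{prop}
\begin{proof}
We use the standard fact that for some absolute constant $\gamma_0>0$
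there are arbitrarily large cubic $\gamma_0$-expanders (see
\cite{Bol}). Let $F$ be one, with $\ell$ vertices, and put
$\gamma=\gamma_0/(9+9\gamma_0)$. Then
\begin{equation}\label{e:F}
|N_F(A)|\geq\gamma|A|\qquad\hbox{whenever }|A|\leq 8\ell/9.
\end{equation}
This is clear if $|A|\leq\ell/2$. Otherwise the set
$Z=V(F)\setminus(A\cup N_F(A))$ satisfies $\gamma_0|Z|\leq
|N_F(Z)|\leq|N_F(A)|$ and $|Z|+|N_F(A)|\geq\ell/9$, so
$|N_F(A)|\geq\gamma\ell$.

For each $v\in V(F)$ take a clique $Q_v$ on $3m$ vertices, a subset
$S_v\subseteq Q_v$ of size $t+1$, and a set $P_v$ of $m$ new
vertices, each joined to all of $S_v$. Join $Q_u$ completely to $Q_v$
for every edge $uv$ of $F$. The resulting graph $G$ has $n=4m\ell$
vertices and maximum degree at most $13m$.

To see that $G$ is a $c$-expander, let $|U|\leq n/2$ and set
\[
A=\{v\;:\;|U\cap Q_v|>9m/4\},\qquad
\sigma_v=|N_G(U)\cap Q_v|-c|U\cap(P_v\cup Q_v)|.
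\]
Then $|A|\leq 8\ell/9$. With $a=4cm=4(t+1)$, there are three cases.
\begin{enumerate}
\item If $v\in A$, then $\sigma_v\geq -a$.
\item If $v\notin A$, and either $v\in N_F(A)$ or $U$ meets $Q_v$,
then $Q_v\setminus U\subseteq N_G(U)$. Hence $\sigma_v\geq
3m/4-a\geq a/\gamma$, as $m$ is large.
\item For every other $v$ the set $U$ misses $Q_v$. Either $U$ also
misses $P_v$, or all $cm$ vertices of $S_v$ lie in $N_G(U)$. Hence
$\sigma_v\geq 0$.
\end{enumerate}
By \eqref{e:F} we get $|N_G(U)|-c|U|\geq\sum_v\sigma_v\geq
\frac{a}{\gamma}|N_F(A)|-a|A|\geq 0$.

For each $v$, consider the event that all of $P_v$ and exactly one
vertex of $S_v$ survive. These $\ell$ events are independent, and
each has probability at least $p^t(1-p)^{m+1}\geq 1/(2n)$. So with
probability at least $1-e^{-1/(8m)}$ one of them occurs. The
corresponding set $P_v$ then lies in a component with more than $m$
vertices, and
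\[
|N_{\hG}(P_v)|=1=\frac{c}{t+1}|P_v|.
\]
For $f\equiv c$ we have $K\leq m$. Thus, by Theorem \ref{t:main},
w.h.p.\ the only component with more than $m$ vertices is the one of
size $n-o(n)$, and the proposition follows.
\end{proof}

\section{Concluding remarks and open problems}\label{s:remarks}
The distribution of $R$ entered the proof of Theorem \ref{t:main}
only through Claim \ref{c:sparse}. The theorem therefore holds when
the deletions are merely $(t+1)$-wise independent, and its conclusion
holds for any adversarial set $R$ with the two properties in the
claim.

The degree entered only through the bound $b$ on the size of a ball,
and Lemma \ref{l:expand} does not use it at all. The same proof works
for $\Delta\leq n^{\delta}$, where $\delta>0$ is any constant with
\[
\delta L<\min\left\{\frac{\alpha}{2},\;\alpha-\frac{1}{t+1}\right\}.
\]
We have not tried to optimize this. Given $\alpha$ and $c$, how large
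can $\delta$ be if the giant component is still to be, w.h.p., a
$\beta$-expander for some constant $\beta>0$?

\end{document}
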